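# Correlated Particle Estimates of Normalizing Constants: a Lognormal Limit Theorem and its Critical Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle estimate of a normalizing constant over $n$ time steps has a relative error of order one when the number of particles $N$ is proportional to $n$. Inference only requires ratios of such constants. The correlated pseudo-marginal method estimates these ratios from two particle filters driven by correlated noise and sorted along a Hilbert curve. Deligiannidis, Doucet and Pitt found numerically that, in state dimension $d$, the ratio appears to be asymptotically lognormal when $N$ grows like $n^{d/(d+1)}$, and left the proof open. For stratified resampling, under mixing and smoothness assumptions, we prove this limit theorem in the larger range $n^{(2d-1)/(2d+1)}\ll N\ll n$, conditionally on the noise of the first filter. For $d\ge2$ we show that the exponent $(2d-1)/(2d+1)$ cannot be lowered. We deduce that the correlated pseudo-marginal chain for state-space models has a non-degenerate large-sample limit at a subquadratic cost per iteration.

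*Mathematics Subject Classification:* Primary 65C35, 60F05; Secondary 65C05, 62M20.

## 1 Introduction

### 1.1 Feynman–Kac measures and their sorted particle approximations

Let $E$ be either the cube $(0,1)^d$ or the torus $\mathbb R^d/\mathbb Z^d$, identified with $[0,1)^d$, and write $|x-y|$ for its usual distance. We consider a Markov chain given by a simulation rule
$$X_p=F_p(X_{p-1},U_p),\qquad p\ge0,$$
where $X_{-1}=x_\circ$ is fixed and the $U_p$ are independent standard Gaussian vectors of $\mathbb R^m$. Its transition kernels are denoted by $M_p$. Positive potentials $G_p$ define the Feynman–Kac measures
$$\gamma_p(f)=\mathbb E\Big[f(X_p)\prod_{0\le q<p}G_q(X_q)\Big],\qquad \eta_p=\gamma_p/\gamma_p(1).$$
Put $\Psi_G(\mu)(f)=\mu(Gf)/\mu(G)$ and $\Phi_p(\mu)=\Psi_{G_{p-1}}(\mu)M_p$. With $\nu_0=\delta_{x_\circ}$ and $\nu_p=\Psi_{G_{p-1}}(\eta_{p-1})$, we have $\eta_p=\nu_pM_p$ and $\gamma_n(1)=\prod_{p<n}\eta_p(G_p)$.

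In a hidden Markov model, $\gamma_n(1)$ is the likelihood of $n$ observations, and particle Metropolis–Hastings algorithms [1] replace it by an unbiased estimate. Proving a conjecture of Pitt et al. [15], Bérard, Del Moral and Doucet [3] showed that this estimate is asymptotically lognormal when $N$ is proportional to $n$. Each iteration then costs of order $n^2$ operations.

The acceptance probability, however, only involves a ratio of likelihoods at parameters about $n^{-1/2}$ apart. The correlated pseudo-marginal method [6] (see also [5]) computes the numerator and the denominator from nearly the same random numbers. To limit the discontinuities caused by resampling, it sorts the particles first. This idea is due to Pitt [14] for $d=1$, and the Hilbert sort used in higher dimension comes from Gerber and Chopin [9].

We use only the following property of the Hilbert index $\ell:[0,1)^d\to[0,1)$. For each $k\ge0$, the sets
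$$\{x:\ j2^{-kd}\le\ell(x)<(j+1)2^{-kd}\},\qquad 0\le j<2^{kd},$$
are the half-open dyadic cubes of side $2^{-k}$, and consecutive ones share a face. This holds outside a countable set, which the particles almost surely avoid and which we ignore. For $d=1$, $\ell(x)=x$.

Put $A_t=\{\ell<t\}$. For a finitely supported probability measure $\nu$, let $H_\nu:[0,1)\to E$ be its quantile function in the Hilbert order. It maps Lebesgue measure to $\nu$, and it is characterized by
$$H_\nu(s)\in A_t\iff s<\nu(A_t).\tag{1.1}$$

The particle system is driven by independent standard Gaussian vectors $U_p^i$ and independent uniform variables $V^i_p$ on $[0,1)$, for $p\ge0$ and $1\le i\le N$. Starting from $\nu_0^N=\delta_{x_\circ}$, set
$$\hat\xi_p^i=H_{\nu_p^N}\Big(\frac{i-1+V_p^i}{N}\Big),\qquad \xi_p^i=F_p(\hat\xi_p^i,U_p^i),\qquad \eta_p^N=\frac1N\sum_i\delta_{\xi_p^i},\qquad \nu^N_{p+1}=\Psi_{G_p}(\eta_p^N).$$
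This is the particle filter with Hilbert-ordered stratified resampling [10]. The estimate $\gamma_n^N(1)=\prod_{p<n}\eta_p^N(G_p)$ is unbiased and costs $nN$ operations, up to logarithmic factors. We write $Z=\gamma_n^N(1)/\gamma_n(1)$.

Our aim is to determine how small $N$ may be when two such systems are used to estimate a ratio.

### 1.2 Statement of the main results

Take a second model $(F'_p,G'_p)$. Everything attached to it carries a prime, and both models may depend on $n$. Its particle system is driven by
$$U'^i_p=\rho\,U_p^i+\sqrt{1-\rho^2}\,W_p^i\quad\text{and}\quad V'^i_p .$$
Here $\rho\in[0,1]$, and the $W^i_p$ are new independent standard Gaussian vectors. The pairs $(V_p^i,V'^i_p)$ are i.i.d. with uniform marginals and are independent of all the Gaussian vectors. Their joint law is otherwise arbitrary. The error in the estimated log-ratio is
$$R_n=\log\frac{\gamma'^N_n(1)}{\gamma_n^N(1)}-\log\frac{\gamma'_n(1)}{\gamma_n(1)}=\log\frac{Z'}{Z}.$$

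Let $\mathcal U$ be the $\sigma$-field generated by the $U_p^i$ and $V_p^i$. Besides the law $\mathbb P$ just described, we consider
$$d\mathbb Q=Z\,d\mathbb P,$$
which is the law of the random numbers in a pseudo-marginal chain at equilibrium.

For $q\le p$, define
$$Q_{q,p}f(x)=\mathbb E\Big[f(X_p)\prod_{q\le k<p}G_k(X_k)\,\Big|\,X_q=x\Big],\qquad P_{q,p}f=\frac{Q_{q,p}f}{Q_{q,p}1},\qquad h_{q,p}=\frac{Q_{q,p}1}{\eta_q(Q_{q,p}1)},$$
and $h_p=h_{p,n}$. We make three assumptions, with constants $K\geq 1$ and $\lambda>0$ independent of $n$, $p$ and $q$. The first two concern both models.

**(A1)** $K^{-1}\le G_p\le K$, $\ \sup h_{q,p}\le K\inf h_{q,p}$, and the Dobrushin coefficient of $P_{q,p}$ is at most $Ke^{-\lambda(p-q)}$.

**(A2)** $\|G_p\|_{C^2}\le K$, and $\|M_pf\|_{C^2}\le K\|f\|$ for bounded $f$. The map $F_p$ is $K$-Lipschitz in $x$ and $C^2$ in $u$, with first and second $u$-derivatives bounded by $K$. Each $M_p(x,\cdot)$ has a density bounded above by $K$ and, if $d=1$, bounded below by $1/K$.

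**(A3)** $\|G_p-G_p'\|\le Kn^{-1/2}$, $\ \|M_p(x,\cdot)-M_p'(x,\cdot)\|_{\rm tv}\le Kn^{-1/2}$, and $|F_p(x,u)-F'_p(x,u)|\le Kn^{-1/2}(1+|u|)$.

Condition (A1) is the stability assumption of [3]. Its second bound follows from the other two, with a larger $K$, by [3, Lemma 3.1]. Finally, put
$$\phi_p(x,u)=h_p(F_p(x,u)),\qquad \sigma_n^2=\frac1n\sum_{p<n}\int\nu_p(dx)\,\mathbb E|\nabla_u\phi_p(x,U_p)|^2,\qquad \alpha_d=\frac{2d-1}{2d+1}.$$

**Theorem 1.1.** *Assume (A1)–(A3). Let $N$ and $\rho$ depend on $n$ in such a way that*
$$\frac N{n^{\alpha_d}}\to\infty,\qquad\frac Nn\to0,\qquad (1-\rho)\frac nN\to\psi\in[0,\infty).\tag{1.2}$$
*Suppose that $\sigma_n^2\to\sigma^2$, and put $\kappa^2=2\psi\sigma^2$.*

*(i) Under $\mathbb Q$, the conditional law of $R_n$ given $\mathcal U$ converges weakly, in probability, to $\mathcal N(-\kappa^2/2,\kappa^2)$.*

*(ii) If $d\ge2$, the same holds under $\mathbb P$ with the limit $\mathcal N(0,\kappa^2)$.*

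The case $\rho=1$ of (ii) concerns common random numbers. It says that the estimated ratio is then consistent, although the variance of $\log Z$ is typically of order $n/N\to\infty$.

The second theorem shows that $\alpha_d$ is the true threshold.

**Theorem 1.2.** *Let $d=m\ge2$, let $E$ be the torus, and let $F_p(x,u)=x+b_p+\varsigma u$ and $F'_p(x,u)=x+b'_p+\varsigma u$, with $\varsigma>0$ fixed. Assume (A1)–(A3) and the non-degeneracy condition*
$$\Big|\int_E h_p(x)e^{2\pi\mathrm ix_j}\,dx\Big|\ge\frac1K\qquad(p<n,\ 1\le j\le d).\tag{1.3}$$
*Suppose that $N=n^{\alpha+o(1)}$ with $0<\alpha<\alpha_d$, and that $1-\rho\ge N^{-2+\delta}$ for some $\delta>0$. Then $\mathbb Q(R_n\le-n^{\delta'})\to1$ for some $\delta'>0$.*

The condition on $\rho$ includes the scaling $1-\rho\sim\psi N/n$, $\psi>0$, whenever $\alpha>1/3$, as well as all weaker correlations.

**Remark 1.3.** Deligiannidis, Doucet and Pitt [6, Theorem 3] proved the analogue of Theorem 1.1(i) for random effects models, where there is no resampling. They note in their Section 3.2 that it has not been established for particle filters. From experiments they report that a conditional limit theorem seems to hold for $d=1$, and that for $d\ge2$ a limit seems to hold only conditionally on the data, with $N$ at least of order $n^{d/(d+1)}$. Theorem 1.1 gives the fully conditional statement in every dimension, and $\alpha_d<d/(d+1)$. For $d=1,2,3$ the exponents are $1/3,\ 3/5,\ 5/7$, against $1/2,\ 2/3,\ 3/4$.

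**Remark 1.4.** The variance of one Hilbert-ordered resampling step is studied in [10, 13]. Coupled particle filters are studied in [11], and limit theorems for sorted couplings on the line are proved in [2, 12]. There $N\to\infty$ at a fixed horizon, whereas here $N\ll n$. Subquadratic cost has also been sought through quasi-Monte Carlo inputs [9] and, when transition densities are available, through conditional particle filters [17]. Theorem 1.2 does not concern those algorithms.

**Remark 1.5.** We use one uniform variable per stratum. The implementation in [6] shares a single uniform variable among all strata (systematic resampling), and our proofs do not cover that variant. We also do not treat $N\asymp n^{\alpha_d}$, or the optimality of $\alpha_1$.

### 1.3 Some illustrations

#### 1.3.1 Non-linear filtering

Here $G_p$ is the likelihood of the $p$-th observation. Condition (A1) holds when the potentials and the transition densities are bounded above and below, and $\lambda$ then depends only on the latter [7, Section 4.3].

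As an example, take the random walk of Theorem 1.2, observed through signs $y_{p,j}=\pm1$ with likelihood
$$G_p(x)=\prod_{j\le d}\tfrac14\big(2+y_{p,j}\cos2\pi x_j\big).$$
Conditions (A1) and (A2) hold, and so does (A3) if $|b_p-b'_p|=O(n^{-1/2})$. The function $h_p$ is proportional to $G_p\,M_{p+1}h_{p+1}$. For large $\varsigma$, the last factor is constant up to an arbitrarily small relative error, which gives (1.3). Both theorems then apply, for every sequence of observations.

For $d\ge2$, Theorem 1.1 also covers Gaussian autoregressions on $\mathbb R^d$ with bounded drift. In the logistic coordinates used in [6, 9], these read $F_p(x,u)=\mathrm{logistic}(b(x)+\varsigma u)$. Assume that $b$, $G_p$ and $1/G_p$ are uniformly bounded in $C^2$. Then (A2) is immediate, and (A1) is checked as follows.

For each $\varepsilon>0$ there is $C_\varepsilon$ such that $M_p(x,\cdot)$ is at most $C_\varepsilon M_p(y,\cdot)$ plus a measure of mass $\varepsilon$, for all $x,y$. The ratios $B_q=\sup h_{q,p}/\inf h_{q,p}$ therefore satisfy $B_q\le c(C_\varepsilon+\varepsilon B_{q+1})$. Choosing $\varepsilon$ small shows that they are bounded by some $B$. Hence $P_{q,p}$ is a product of $p-q$ Markov kernels dominating the kernels $M_k/B$, which satisfy a uniform Doeblin condition.

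For fixed $\lambda$, the constants in Sections 2–4 are polynomial in $K$. Theorem 1.1 thus remains valid with $K=n^{o(1)}$ when $N=n^{\alpha+o(1)}$ and $\alpha_d<\alpha<1$. With transition densities bounded above and below, this allows a smooth bounded function of the state to be observed in Gaussian noise, since $K\le\exp(c\sqrt{\log n})$ eventually.

#### 1.3.2 The correlated pseudo-marginal chain

Let the model depend on a Euclidean parameter $\theta$ with a prior density, and fix the data. Write $\theta=\hat\theta_n+\vartheta/\sqrt n$ for some centering $\hat\theta_n$, and let $\varphi_n$ be the posterior density of $\vartheta$. As in [6], we assume a Bernstein–von Mises property: $\varphi_n$ converges in $L^1$ to a Gaussian density $\varphi$. We also assume that, for every fixed pair $(\vartheta,\vartheta')$, the corresponding models satisfy (A1)–(A3) for large $n$, and that $\sigma_n^2$ has a limit $\sigma^2$ independent of $\vartheta$.

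From the state $(\vartheta,U,V)$, the chain proposes $\vartheta'$ by a random walk step with a fixed symmetric density. It draws $(U',V')$ as above, with exchangeable pairs $(V^i_p,V'^i_p)$. It accepts with probability
$$1\wedge\frac{\varphi_n(\vartheta')}{\varphi_n(\vartheta)}e^{R_n},$$
which is computable from the prior and the two particle estimates. Under its invariant law, $\vartheta$ has density $\varphi_n$ and, given $\vartheta$, the random numbers have law $\mathbb Q$.

The penalty chain of Ceperley and Dewing [4] uses the same random walk, and accepts with probability
$$\mathsf a(\vartheta,\vartheta')=\mathbb E\Big[1\wedge\frac{\varphi(\vartheta')}{\varphi(\vartheta)}e^{R}\Big],\qquad R\sim\mathcal N(-\kappa^2/2,\kappa^2).$$

**Corollary 1.6.** *Assume (1.2) and start both chains at equilibrium. For every fixed $k$, the law of the first $k$ values of $\vartheta$ in the correlated pseudo-marginal chain converges in total variation to the corresponding law for the penalty chain.*

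Thus, from equilibrium, a number of iterations independent of $n$ estimates bounded posterior expectations of $\vartheta$ to any given accuracy. The cost per iteration can be taken to be $n^{4d/(2d+1)+o(1)}$, instead of $n^2$. Like its counterpart for random effects [6, Theorem 4], the corollary does not control the integrated autocorrelation time, for which [6] argues that $N\gtrsim\sqrt n$ is needed.

### 1.4 Notations and conventions

We write $\|f\|$ for the supremum norm, and $\|f\|_{C^2}$ for the largest supremum norm of $f$ and of its first two derivatives. The letter $c$ denotes a large constant, independent of $n$, $N$ and the time indices, which may change from line to line. All estimates are meant for $n$ large. We put
$$\overline G_p=G_p/\eta_p(G_p),\qquad \omega=\sqrt{N/n},\qquad\iota_n=n^{-1/2}\log n,\qquad I_i=\big[\tfrac{i-1}N,\tfrac iN\big).$$
The class $\mathcal G$ consists of the functions $g1_{A_t}$ with $\|g\|+\mathrm{Lip}(g)\le1$ and $t\in[0,1]$.

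The $\sigma$-field $\mathcal F_p$ is generated by all random numbers of both systems up to time $p$, and $\mathcal F_{-1}$ is trivial. The symbol $\mathbb E$ refers to $\mathbb P$. For a random variable, $\|\cdot\|_k$ is the $L^k$ norm under either $\mathbb P$ or $\mathbb Q$, the same choice being kept throughout an argument.

### 1.5 Organization of the paper

The proof rests on a feedback loop. Suppose that the ancestors with the same index in the two systems are at distance $r$. After mutation, a proportion of order $r+\omega$ of the pairs is separated by the boundary of $A_t$. These pairs contribute with random signs, so the two distribution functions differ by about $\sqrt{(r+\omega)/N}$. The next resampling turns this difference into a distance equal to its $d$-th root. Therefore
$$r^{2d}\approx(r+\omega)/N .$$
The limit theorem needs $r\ll\omega$, which amounts to $N\gg n^{\alpha_d}$. Bounding the difference of the distribution functions by $N^{-1/2}$, as for independent systems, would give the exponent $d/(d+1)$.

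Section 2 contains the two geometric estimates behind this loop, and Section 3 the required properties of the semigroup. Theorem 1.1 and Corollary 1.6 are proved in Section 4. In Section 5 we prove matching lower bounds for the loop and deduce Theorem 1.2.

## 2 Regularity of the Hilbert ordering

If $|\ell(x)-\ell(y)|\le2^{-kd}$, then $x$ and $y$ lie in equal or adjacent cubes of side $2^{-k}$. Hence
$$|x-y|\le c\,|\ell(x)-\ell(y)|^{1/d}.\tag{2.1}$$

**Lemma 2.1.** *Assume (1.2). Let $U,W$ be independent standard Gaussian vectors and let $U'=\rho U+\sqrt{1-\rho^2}\,W$. For all $x,x'\in E$ and $f\in\mathcal G$,*
$$\mathbb E\big[\big(f(F_p(x,U))-f(F_p'(x',U'))\big)^2\big]\le c\,(|x-x'|+\omega).$$

**Proof.** Let $B_t(r)$ be the set of points $z$ for which some $z'$ satisfies $|z-z'|\le r$ and $1_{A_t}(z)\ne1_{A_t}(z')$. We claim that its volume is at most $cr$. This is clear if $d=1$ or $r>1$.

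Otherwise choose $k$ with $2^{-k-1}<r\le2^{-k}$, and expand $t$ in base $2^d$. This writes $A_t$ as a union of at most $2^d$ cubes of side $2^{-j}$ for each $j\le k$, together with a subset of one further cube of side $2^{-k}$. A point of $B_t(r)$ is within distance $r$ of the boundary of one of the former cubes, or within distance $r$ of the last cube. The volume is therefore at most $c\sum_{j\le k}r2^{-j(d-1)}+cr^d\le cr$.

Put $\xi=F_p(x,U)$ and $\xi'=F'_p(x',U')$. By (1.2), we have $1-\rho\le c\omega^2$, $\omega\le1$ and $N\ge n^{1/3}$. The last inequality means that $n^{-1/2}\le\omega^{3/2}$. So (A2) and (A3) give
$$|\xi-\xi'|\le c\big(|x-x'|+\omega|W|+\omega^{3/2}(1+|U|)\big).\tag{2.2}$$
Outside the event $\{|U|>\omega^{-1/2}\}$, which has probability at most $m\omega$, this is bounded by $r_W=c(|x-x'|+\omega+\omega|W|)$. Since $\xi$ is independent of $W$ and has a bounded density,
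$$\mathbb P\big(1_{A_t}(\xi)\ne1_{A_t}(\xi')\big)\le m\omega+\mathbb P\big(\xi\in B_t(r_W)\big)\le c(|x-x'|+\omega).$$
Finally, $(f(\xi)-f(\xi'))^2\le2|1_{A_t}(\xi)-1_{A_t}(\xi')|+4|\xi-\xi'|$, and (2.2) bounds the mean of the last term. ∎

**Lemma 2.2.** *Let $\nu,\nu'$ be finitely supported probability measures, and put*
$$r_i=\sup_{s,s'\in I_i}|H_\nu(s)-H_{\nu'}(s')|,\qquad\Theta(t)=|\nu(A_t)-\nu'(A_t)|+\frac2N.$$
*If $d\ge2$, then*
$$\frac1N\sum_ir_i^2\le c\Big(\int_0^1\Theta(t)\,dt\Big)^{2/d}.$$
*If $d=1$, then*
$$\frac1N\sum_ir_i^2\le c\iint_{0\le t<t'\le 1}\Big[\big(\Theta(t)-\nu([t,t'))\big)_++\big(\Theta(t)-\nu'([t,t'))\big)_+\Big]dt\,dt'.$$

**Proof.** Let $J_i$ be the possibly empty open interval $(\inf_{I_i}\ell\circ H_{\nu'},\ \sup_{I_i}\ell\circ H_\nu)$, and let $\tau_i$ be its length. Define $\tau'_i$ by exchanging $\nu$ and $\nu'$. By (2.1), $r_i\le c\max(\tau_i,\tau_i')^{1/d}$.

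If $t\le t'$ both belong to $J_i$, then (1.1) gives $N\nu(A_{t'})<i<N\nu'(A_t)+1$. The proportion of such indices $i$ is at most
$$\big(\nu'(A_t)-\nu(A_{t'})+2/N\big)_+\le\big(\Theta(t)-\nu(A_{t'}\setminus A_t)\big)_+.$$
Taking $t'=t$ and integrating gives $N^{-1}\sum_i\tau_i\le\int\Theta$. The same holds for the $\tau_i'$, and Jensen's inequality proves the first claim. Integrating over $t<t'$ instead bounds $N^{-1}\sum_i\tau_i^2/2$, which by symmetry proves the second. ∎

## 3 Feynman–Kac semigroups

### 3.1 Contraction estimates

We recall some standard facts from [7] and [3, Section 3.1]. Put $\Phi_{q,p}=\Phi_p\circ\dots\circ\Phi_{q+1}$, so that $\Phi_{q,p}(\mu)(f)=\mu(h_{q,p}P_{q,p}f)/\mu(h_{q,p})$. Define
$$D^\mu_{q,p}f=h_{q,p}\,\big(P_{q,p}f-\Phi_{q,p}(\mu)(f)\big),\qquad D_{q,p}=D_{q,p}^{\eta_q}.$$
By (A1), $K^{-1}\le h_{q,p}\le K$. For probability measures $\mu$ and $\tilde\mu$ we then have
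$$\Phi_{q,p}(\tilde\mu)(f)-\Phi_{q,p}(\mu)(f)=\frac{(\tilde\mu-\mu)(D^\mu_{q,p}f)}{\tilde\mu(h_{q,p})},\qquad\|D^\mu_{q,p}f\|\le ce^{-\lambda(p-q)}\|f\|.\tag{3.1}$$
For $q<p$,
$$h_{q,p}=\overline G_q\,M_{q+1}h_{q+1,p},\qquad D_{q,p}f=\overline G_q\,M_{q+1}D_{q+1,p}f.\tag{3.2}$$
It follows from (A2) that
$$\|h_{q,p}\|_{C^2}\le c,\qquad\|D_{q,p}f\|_{C^2}\le ce^{-\lambda(p-q)}\|f\|\qquad(q<p).\tag{3.3}$$

### 3.2 Perturbation estimates

The next lemma uses the usual telescoping argument. See [8] for perturbation bounds under much weaker conditions.

**Lemma 3.1.** *For $q\le p\le n$ and bounded $f$,*
$$\|\eta_p-\eta'_p\|_{\rm tv}+\|\nu_p-\nu'_p\|_{\rm tv}\le cn^{-1/2},\qquad\|h_{q,p}-h'_{q,p}\|\le c\iota_n,$$
$$\sum_{q\le p}\|D_{q,p}f-D'_{q,p}f\|\le c\,\iota_n\log n\,\|f\|.$$

**Proof.** By (A3), $\|\Phi_k(\mu)-\Phi_k'(\mu)\|_{\rm tv}\le cn^{-1/2}$ for all $\mu$. Replacing the maps $\Phi_k$ by $\Phi'_k$ one at a time and using (3.1), we get $\|\Phi_{q,p}(\mu)-\Phi'_{q,p}(\mu)\|_{\rm tv}\le cn^{-1/2}$. Together with $\|\eta_0-\eta_0'\|_{\rm tv}\le Kn^{-1/2}$, this gives the first bound.

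Next,
$$\log h_{q,p}(x)=\sum_{q\le k<p}\big[\log\Phi_{q,k}(\delta_x)(G_k)-\log\eta_k(G_k)\big].$$
The $k$-th term is at most $ce^{-\lambda(k-q)}$ in absolute value, and it differs from its primed version by at most $cn^{-1/2}$. Summing the smaller of these two bounds gives the second estimate.

Finally, $P_{q,p}f(x)=\Phi_{q,p}(\delta_x)(f)$. Hence $\|D_{q,p}f-D'_{q,p}f\|\le c\|f\|\min(\iota_n,e^{-\lambda(p-q)})$, and we sum over $q$. ∎

## 4 Fluctuation analysis

### 4.1 Change of measure and moment bounds

This subsection holds for all $N$ and $\rho$. Put
$$\mu_p^N=\nu_p^NM_p,\qquad e_p=\eta_p^N-\mu_p^N,\qquad L_p=\frac{\eta_p^N(h_p)}{\mu_p^N(h_p)}\in[K^{-1},K].$$
Under $\mathbb P$ and given $\mathcal F_{p-1}$, the random numbers of time $p$ attached to different indices $i$ are independent. The laws of the $\hat\xi^i_p$ average to $\nu_p^N$. Hence $e_p(f)$ is an average of $N$ independent centered variables, and $\mathbb E[L_p|\mathcal F_{p-1}]=1$.

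By (3.2), $\eta_p^N(h_p)=\eta_p^N(\overline G_p)\,\mu^N_{p+1}(h_{p+1})$. Since $h_n=1$ and $\mu_0^N(h_0)=1$, the product of the $L_p$ telescopes:
$$Z=\prod_{p<n}L_p,\qquad R_n=\sum_{p<n}\log\frac{L_p'}{L_p}.$$
So $\mathbb Q$ has density $L_0\cdots L_p$ on $\mathcal F_p$; changes of measure of this kind appear in [1, 16]. For non-negative $\mathcal F_p$-measurable $Y$,
$$\mathbb E_{\mathbb Q}[Y|\mathcal F_{p-1}]=\mathbb E[L_pY|\mathcal F_{p-1}]\le K\,\mathbb E[Y|\mathcal F_{p-1}].\tag{4.1}$$
Thus every one-step upper bound under $\mathbb P$ transfers to $\mathbb Q$, even though the two laws may be asymptotically singular.

**Lemma 4.1.** *For $p<n$ and bounded $f$, the $L^4$ norms of $e_p(f)$, $(\eta_p^N-\eta_p)(f)$, $(\nu_p^N-\nu_p)(f)$ and $(\mu_p^N-\eta_p)(f)$ are at most $c\|f\|N^{-1/2}$. Moreover $\|L_p-1\|_4\le cN^{-1/2}$. The same bounds hold for the primed system.*

**Proof.** For an $\mathcal F_{p-1}$-measurable function $g$, conditional independence gives $\mathbb E[e_p(g)^4|\mathcal F_{p-1}]\le c\|g\|^4N^{-2}$. By (4.1), this also holds under $\mathbb Q$. It bounds $e_p(f)$ and $L_p-1$.

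Now apply (3.1) and Minkowski's inequality to
$$\eta_p^N-\eta_p=\sum_{q\le p}\big[\Phi_{q,p}(\eta_q^N)-\Phi_{q,p}(\mu_q^N)\big].$$
This bounds $(\eta^N_p-\eta_p)(f)$. The last two quantities are obtained from it by applying $\Psi_{G_{p-1}}$ and $M_p$. ∎

We also need an exact second-order expansion, which is [3, Theorem 4.2]:
$$(\eta_p^N-\eta_p)(f)=\sum_{q\le p}e_q(D_{q,p}f)-\sum_{q<p}\frac{(\eta_q^N-\eta_q)(\overline G_q)\;(\eta_q^N-\eta_q)(D_{q,p}f)}{\eta_q^N(\overline G_q)}.\tag{4.2}$$
This identity does not depend on the resampling scheme. To obtain it, sum the increments of $q\mapsto\eta_q^N(D_{q,p}f)$, using $\eta_q(D_{q,p}f)=0$ and $\mu^N_{q+1}(D_{q+1,p}f)=\eta^N_q(D_{q,p}f)/\eta_q^N(\overline G_q)$. By Lemma 4.1 and (3.1), the second sum in (4.2) has $L^2$ norm at most $c\|f\|/N$.

### 4.2 Distance between the two particle systems

For the rest of Section 4 we assume (1.2). Let $r_{p,i}$ and $\Theta_p$ be the quantities of Lemma 2.2 for the pair $(\nu_p^N,\nu'^N_p)$. They are $\mathcal F_{p-1}$-measurable, and $|\hat\xi_p^i-\hat\xi'^i_p|\le r_{p,i}$. Put
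$$r_p=\Big(\frac1N\sum_ir_{p,i}^2\Big)^{1/2},\qquad r=\max_{p<n}\|r_p\|_2,\qquad \epsilon=\frac1N+\frac1{\sqrt n}+\max_{p<n}\sup_{f\in\mathcal G}\big\|(\eta_p^N-\eta'^N_p)(f)\big\|_2.$$
The class $\mathcal G$ is stable under multiplication by $G_{p-1}$, up to a constant factor. Together with (A3), this gives
$$\|(\nu_p^N-\nu'^N_p)(f)\|_2\le c\epsilon\quad(f\in\mathcal G),\qquad\|\Theta_p(t)\|_2\le c\epsilon.\tag{4.3}$$

**Proposition 4.2.** *Let $\Lambda=N\omega^{2d-1}=(N/n^{\alpha_d})^{(2d+1)/2}$, which tends to infinity. Then*
$$r\le c\,\omega\Lambda^{-1/(2d)},\qquad\epsilon\le c\,\omega^d\Lambda^{-1/2}.$$

**Proof.** *Step 1: $r\le c\epsilon^{1/d}$.* For $d\ge2$, this follows from Lemma 2.2, (4.3) and Jensen's inequality.

Let $d=1$ and $p\ge1$; note that $r_0=0$. Given $\mathcal F_{p-2}$, the particles of time $p-1$ fall independently in $[t,t')$, each with probability at least $(t'-t)/K$. By Chernoff's bound and (4.1), the event
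$$\nu_p^N([t,t'))<(t'-t)/(2K^3)$$
has probability at most $Ke^{-N(t'-t)/(8K)}$. Splitting according to this event gives
$$\big\|\big(\Theta_p(t)-\nu_p^N([t,t'))\big)_+\big\|_1\le\big\|\Theta_p(t)\,1_{\{t'-t\le2K^3\Theta_p(t)\}}\big\|_1+c\epsilon\,e^{-N(t'-t)/(16K)}.$$
The integral over $t'$ is at most $c\epsilon^2+c\epsilon/N\le c\epsilon^2$. The same holds for $\nu'^N_p$, so Lemma 2.2 gives $r^2\le c\epsilon^2$.

*Step 2: $\epsilon\le c\sqrt{(r+\omega)/N}$.* Let $g\in\mathcal G$. Use conditional independence, and then Lemma 2.1 conditionally on the ancestors:
$$\mathbb E\big[(e_q-e'_q)(g)^2\,\big|\,\mathcal F_{q-1}\big]\le\frac1{N^2}\sum_i\mathbb E\big[(g(\xi_q^i)-g(\xi'^i_q))^2\,\big|\,\mathcal F_{q-1}\big]\le\frac cN(r_q+\omega).$$
With (4.1), this gives $\|(e_q-e_q')(g)\|_2\le c\sqrt{(r+\omega)/N}$.

Now let $f\in\mathcal G$, and subtract the expansions (4.2) of the two systems. Up to a term of $L^2$ norm at most $c/N$,
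$$(\eta_p^N-\eta'^N_p)(f)=(\eta_p-\eta'_p)(f)+\sum_{q\le p}e'_q\big(D_{q,p}f-D'_{q,p}f\big)+\sum_{q\le p}(e_q-e_q')(D_{q,p}f).$$
By Lemmas 3.1 and 4.1, the first two terms have norm at most $cn^{-1/2}(1+N^{-1/2}\log^2n)\le cn^{-1/2}$.

In the last sum, $D_{p,p}f$ differs from $f$ by a constant. For $q<p$, (3.3) shows that $D_{q,p}f$ is $ce^{-\lambda(p-q)}$ times an element of $\mathcal G$. So this sum has norm at most $c\sqrt{(r+\omega)/N}$. Both $1/N$ and $n^{-1/2}$ are at most $\sqrt{\omega/N}$, because $n^{1/3}\le N\le n$. This completes Step 2.

*Step 3.* The two steps give $r^{2d}\le c(r+\omega)/N$. So $x=r/\omega$ satisfies $x^{2d}\le c(x+1)/\Lambda$. For large $\Lambda$ this forces $x<1$, and then $x^{2d}\le2c/\Lambda$. Step 2 now gives $\epsilon\le c\sqrt{\omega/N}=c\,\omega^d\Lambda^{-1/2}$. ∎

### 4.3 Expansion of the increments

Define
$$T_p=\frac{\sqrt{1-\rho^2}}{N\mu_p^N(h_p)}\sum_i\nabla_u\phi_p(\hat\xi_p^i,U_p^i)\cdot W_p^i,\qquad Y_p=L_p'-L_p-T_p,\qquad S_n=\sum_{p<n}T_p.$$
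Since $Z$ is $\mathcal U$-measurable, the $W_p^i$ are standard Gaussian and independent of $\mathcal U$ under both $\mathbb P$ and $\mathbb Q$. Given $\mathcal U$, the $T_p$ are therefore independent centered Gaussian variables, with variances
$$t_p^2=\frac{1-\rho^2}{N\,\mu_p^N(h_p)^2}\cdot\frac1N\sum_i|\nabla_u\phi_p(\hat\xi^i_p,U_p^i)|^2\le\frac cn.\tag{4.4}$$
In particular $\|T_p\|_4\le cn^{-1/2}$.

**Proposition 4.3.** *Under both $\mathbb P$ and $\mathbb Q$, we have $n\max_{p<n}\|Y_p\|_2^2\to0$. Under both laws, $\sum_pt_p^2$ and $\sum_pT_p^2$ converge to $\kappa^2$ in probability.*

**Proof.** Write $Y_p=N^{-1}\sum_i\zeta_i$, where
$$\zeta_i=\frac{h'_p(\xi'^i_p)}{\mu'^N_p(h'_p)}-\frac{h_p(\xi_p^i)+\sqrt{1-\rho^2}\,\nabla_u\phi_p(\hat\xi_p^i,U_p^i)\cdot W_p^i}{\mu_p^N(h_p)}.$$
Under $\mathbb P$ and given $\mathcal F_{p-1}$, the $\zeta_i$ are independent and their sum is centered. Hence $\mathbb E[Y_p^2|\mathcal F_{p-1}]\le N^{-2}\sum_i\mathbb E[\zeta_i^2|\mathcal F_{p-1}]$.

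We use three estimates. First, by (A2), (A3), (3.3) and Lemma 3.1,
$$|h'_p(\xi'^i_p)-\phi_p(\hat\xi_p^i,U'^i_p)|\le c\big(r_{p,i}+\iota_n(1+|U'^i_p|)\big).$$
Second, by Taylor's formula,
$$\big|\phi_p(\hat\xi_p^i,U'^i_p)-h_p(\xi_p^i)-\sqrt{1-\rho^2}\,\nabla_u\phi_p(\hat\xi_p^i,U^i_p)\cdot W^i_p\big|\le c\,\omega^2\big(1+|U_p^i|^2+|W_p^i|^2\big).$$
Third, $\mu_p^N(h_p)=\int_0^1M_ph_p(H_{\nu_p^N}(s))\,ds$ and $M_ph_p$ is Lipschitz, so
$$|\mu'^N_p(h'_p)-\mu_p^N(h_p)|\le c(r_p+\iota_n).$$
Together they give $\mathbb E[Y_p^2|\mathcal F_{p-1}]\le cN^{-1}(r_p^2+\iota_n^2+\omega^4)$. By (4.1) and Proposition 4.2,
$$n\|Y_p\|_2^2\le c\Big(\frac{r^2}{\omega^2}+\frac{\log^2n}N+\omega^2\Big)\longrightarrow0.$$

Next, put $g_p(x)=\mathbb E|\nabla_u\phi_p(x,U_p)|^2$. The average over $i$ in (4.4) consists of bounded, conditionally independent terms, and its conditional mean under $\mathbb P$ is $\nu_p^N(g_p)$. By (4.1) and Lemma 4.1, it is within $cN^{-1/2}$ of $\nu_p(g_p)$ in $L^1$. Likewise, $\mu^N_p(h_p)$ is within $cN^{-1/2}$ of $1$. Therefore, in $L^1$,
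$$\sum_{p<n}t_p^2=(1-\rho^2)\frac nN\big(\sigma_n^2+O(N^{-1/2})\big)\longrightarrow2\psi\sigma^2.$$
Finally, given $\mathcal U$, the sum $\sum T_p^2$ has mean $\sum t_p^2$ and variance $2\sum t_p^4\le c/n$. ∎

### 4.4 Central limit theorem

Given $\mathcal U$, the law of $S_n$ is exactly $\mathcal N(0,\sum t_p^2)$. By Proposition 4.3, Theorem 1.1 follows once we show that, in probability,
$$R_n-S_n\to-\kappa^2/2\ \text{ under }\mathbb Q,\qquad R_n-S_n\to0\ \text{ under }\mathbb P\ \text{ if }d\ge2.\tag{4.5}$$

**Proof of Theorem 1.1(i).** We follow the classical expansion of a log-likelihood ratio. Put $\Delta_p=L'_p/L_p-1$, so that $R_n=\sum\log(1+\Delta_p)$. We have
$$\mathbb E_{\mathbb Q}[\Delta_p|\mathcal F_{p-1}]=\mathbb E[L_p'-L_p|\mathcal F_{p-1}]=0,\qquad \mathbb E_{\mathbb Q}[T_p|\mathcal F_{p-1}]=\mathbb E[L_pT_p|\mathcal F_{p-1}]=0.$$
So the variables
$$\Delta_p-T_p=\frac{Y_p-T_p(L_p-1)}{L_p}$$
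are martingale differences under $\mathbb Q$. Their $L^2$ norms are at most $K(\|Y_p\|_2+\|T_p\|_4\|L_p-1\|_4)$, which is $o(n^{-1/2})$ uniformly in $p$.

Consequently $\sum\Delta_p-S_n\to0$ in $L^2$, and $\sum(\Delta_p-T_p)^2\to0$ in $L^1$. We also know that $\sum T_p^2\to\kappa^2$ in probability, and that $\sum\|T_p\|_4^4\to0$. It follows that $\sum\Delta_p^2\to\kappa^2$ and $\max_p|\Delta_p|\to0$ in probability. The bound $|\log(1+x)-x+x^2/2|\le|x|^3$, valid for $|x|\le1/2$, gives the first half of (4.5). ∎

**Proof of Theorem 1.1(ii).** We work under $\mathbb P$. Since $d\ge2$, we have $N\ge n^{3/5}$. Put $J(x)=\log x-(x-1)+(x-1)^2/2$. Then
$$R_n=S_n+\sum_pY_p+\sum_p\big[J(L_p')-J(L_p)\big]-\frac12\sum_p\big[(L_p'-1)^2-(L_p-1)^2\big].$$
The $Y_p$ are martingale differences, so their sum tends to $0$ in $L^2$ by Proposition 4.3.

The derivative of $J$ is $(x-1)^2/x$, and $\|L_p'-L_p\|_2\le cn^{-1/2}$. By Lemma 4.1, the second sum has $L^1$ norm at most $c\,n\cdot n^{-1/2}N^{-1}$, which tends to $0$.

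In the third sum, replace each term by its conditional mean given $\mathcal F_{p-1}$. This changes the sum by a martingale of variance at most $cn/N^2\to0$. To compute the conditional means, put $v_p=M_p(h_p^2)-(M_ph_p)^2$. Given $\mathcal F_{p-1}$, the variance of $h_p(\xi_p^i)$ is the mean of $v_p(\hat\xi_p^i)$ plus the variance of $M_ph_p(\hat\xi_p^i)$. The latter is at most $cr_{p,i}^2$, since $H_{\nu_p^N}(I_i)$ has diameter at most $2r_{p,i}$. Hence
$$N\,\mathbb E[(L_p-1)^2|\mathcal F_{p-1}]=\frac{\nu_p^N(v_p)}{\nu_p^N(M_ph_p)^2}+O(r_p^2),$$
and similarly for the primed system.

The functions $v_p$ and $M_ph_p$ are Lipschitz, and they are within $c\iota_n$ of their primed versions. By (4.3), the sum of the conditional means has $L^1$ norm at most
$$c\,\frac nN\,(\epsilon+\iota_n+r^2)=c\,\omega^{-2}(\epsilon+\iota_n+r^2).$$
This tends to $0$ by Proposition 4.2, because $d\ge2$ and $N\ge n^{3/5}$. ∎

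### 4.5 Limit of the pseudo-marginal chain

**Proof of Corollary 1.6.** Let $\mathsf a_n$ be the conditional probability of acceptance given the current state and the proposed value $\vartheta'$. Let $\varepsilon_n$ be the mean of $|\mathsf a_n-\mathsf a(\vartheta,\vartheta')|$ at equilibrium.

Every subsequence has a further subsequence along which $\varphi_n\to\varphi$ almost everywhere. The map $x\mapsto1\wedge e^x$ is bounded and Lipschitz. Along such a subsequence, Theorem 1.1(i) therefore gives $\mathbb E_{\mathbb Q}|\mathsf a_n-\mathsf a|\to0$ for almost every $(\vartheta,\vartheta')$. By dominated convergence and the $L^1$ convergence of $\varphi_n$, we obtain $\varepsilon_n\to0$.

Couple the initial values of the two chains maximally, and give them the same random walk increments. While they agree, couple their acceptance decisions maximally. By stationarity, the probability that they separate within $k$ steps is at most $\|\varphi_n-\varphi\|_{L^1}+k\varepsilon_n$. ∎

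## 5 Fluctuations below the critical exponent

We now work under the assumptions of Theorem 1.2. We use Section 3 and Section 4.1, which do not require (1.2). We write $H_p$ and $H'_p$ for the quantile functions of $\nu_p^N$ and $\nu'^N_p$.

### 5.1 Two lower bounds

**Lemma 5.1.** *Let $\xi=F_p(x,U)$ and $\xi'=F'_p(x',U')$, with $U,U'$ as in Lemma 2.1. Put $v=\xi'-\xi$ and $w=x'+b'_p-x-b_p$, both regarded as elements of the torus. Then*
$$\mathbb E|v|\ge c^{-1}\big(|w|+\sqrt{1-\rho}\,\big),$$
*and for bounded $f,f'$,*
$$\mathrm{Var}\big(f'(\xi')-f(\xi)\big)\ge c^{-1}\,\mathbb E\int_E\big(f(z+v)-f(z)\big)^2dz-\|f-f'\|^2.$$

**Proof.** We have $v=w+B$, where $B=\varsigma(U'-U)$ is centered Gaussian with covariance $2\varsigma^2(1-\rho)I$. By symmetry of $B$, the torus distances satisfy $2\,\mathbb E|v|\ge\mathbb E|2B|\ge c^{-1}\sqrt{1-\rho}$. Also $\mathbb E|v|\ge|w|-c\sqrt{1-\rho}$. Combining these two bounds proves the first claim.

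The vector $(U+U')/2$ is independent of $B$, and its covariance lies between $I/2$ and $I$. So, given $B$, the density of $\xi$ on the torus is at least $1/c$. The function $z\mapsto f(z+v)-f(z)$ has zero Lebesgue mean. Hence
$$\mathrm{Var}\big(f(\xi')-f(\xi)\,\big|\,B\big)\ge c^{-1}\int_E\big(f(z+v)-f(z)\big)^2dz.$$
Finally, $\mathrm{Var}(f'(\xi')-f(\xi))\ge\frac12\mathrm{Var}(f(\xi')-f(\xi))-\|f-f'\|^2$. ∎

**Lemma 5.2.** *Let $t\in\mathcal T=[4^{-d}/2,\,4^{-d}]$. For every $v$ in the torus, the symmetric difference $A_t\triangle(A_t-v)$ has volume at least $|v|/c$.*

**Proof.** Represent $v\ne0$ in $[-\frac12,\frac12]^d$, and choose an integer $k\ge1$ with $\frac14\le k|v|_\infty\le\frac12$. The set $A_t$ lies in a half-open cube of side $1/4$, so it is disjoint from $A_t-kv$. By the triangle inequality and translation invariance,
$$2t=\mathrm{vol}\big(A_t\triangle(A_t-kv)\big)\le k\,\mathrm{vol}\big(A_t\triangle(A_t-v)\big).$$
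Since $k\le1/(2|v|_\infty)$, the lemma follows. ∎

### 5.2 Amplification of small differences

For $a\in(0,1)$ and $c_0>0$, let $\Omega_p(a,c_0)\in\mathcal F_{p-1}$ be the event that at least $c_0N$ indices $i$ satisfy
$$\sqrt{1-\rho}+\inf_{s,s'\in I_i}\big|H_p'(s')+b'_p-H_p(s)-b_p\big|\ge N^{-a}.\tag{5.1}$$
We say that $a$ is *attained* if there are $c_0$ and $p_0$, independent of $n$, such that
$$\min_{p_0\le p<n}\mathbb Q\big(\Omega_p(a,c_0)\big)\to1.$$
The assumption on $\rho$ shows that some $a<1$ is attained.

**Proposition 5.3.** *If $a\in(0,1)$ is attained, then so is every $a'$ with $\frac{1+a}{2d}<a'<\frac12$.*

**Proof.** Choose $a_1,a_2$ with $(1+a)/2<a_1<a_2<\min(1,da')$. All limits below are uniform in $p_0\le p<n-1$.

*Step 1: the distribution functions separate.* For $t\in\mathcal T$, put $f=\overline G_p\,(1_{A_t}-\nu_{p+1}(A_t))$, and define $f'$ in the same way for the primed model. Since $\eta_p(f)=0$, Lemma 4.1 gives
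$$\nu^N_{p+1}(A_t)-\nu_{p+1}(A_t)=\frac{\eta_p^N(f)}{\eta_p^N(\overline G_p)}=\eta_p^N(f)+O_{L^2}(1/N).$$
Thus $\nu'^N_{p+1}(A_t)-\nu^N_{p+1}(A_t)$ equals a deterministic number, plus $\Sigma/N$, plus $O_{L^2}(1/N)$, where
$$\Sigma=\sum_i\big[f'(\xi'^i_p)-f(\xi_p^i)\big].$$

The density of $\nu_{p+1}$ is bounded below. So $f\ge1/c$ on $A_t$, and $f\le-1/c$ outside $A_t$. By Lemma 5.2,
$$\int_E\big(f(z+v)-f(z)\big)^2dz\ge|v|/c .$$
Moreover $\|f-f'\|\le cn^{-1/2}$ by Lemma 3.1. Apply Lemma 5.1 conditionally on the ancestors. It shows that each index satisfying (5.1) contributes at least $N^{-a}/c-c/n$ to the variance of $\Sigma$ under $\mathbb P(\cdot|\mathcal F_{p-1})$. On $\Omega_p(a,c_0)$, this variance is therefore at least $N^{1-a}/c$.

The summands of $\Sigma$ are bounded and conditionally independent. By the Berry–Esseen theorem and (4.1), on $\Omega_p(a,c_0)$ the conditional $\mathbb Q$-probability that $\Sigma$ falls in a given interval of length $4N^{1-a_1}$ is at most
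$$cN^{1-a_1-(1-a)/2}\longrightarrow0.$$
Since $a_1<1$, the $O_{L^2}(1/N)$ term is negligible at scale $N^{-a_1}$. We conclude that
$$\sup_{t\in\mathcal T}\ \mathbb Q\big(|\nu'^N_{p+1}(A_t)-\nu^N_{p+1}(A_t)|<N^{-a_1}\big)\to0.\tag{5.2}$$

*Step 2: the ancestors separate.* Choose $k$ such that $\tau=2^{-kd}$ lies in $(2^{-d}N^{-a_2},N^{-a_2}]$. Consider the cubes $C_j=A_{(j+1)\tau}\setminus A_{j\tau}$. In each of them, choose a dyadic cube $C_j^\circ$ of side $2^{-k-2}$ at distance at least $2^{-k-2}$ from the complement of $C_j$.

The transition densities are bounded above and below, and $N\tau$ grows like a positive power of $N$. Chernoff's bound, (4.1) and a union bound show that, with $\mathbb Q$-probability tending to one,
$$\nu^N_{p+1}(C_j)\le c\tau,\qquad\nu'^N_{p+1}(C_j)\le c\tau,\qquad\nu^N_{p+1}(C_j^\circ)\ge\tau/c\qquad\text{for all }j.$$

Call $j$ good if $j\tau\in\mathcal T$ and $|\nu'^N_{p+1}(A_{j\tau})-\nu^N_{p+1}(A_{j\tau})|\ge N^{-a_1}$. By (5.2) and Markov's inequality, with probability tending to one, at least half of the indices $j$ with $j\tau\in\mathcal T$ are good. There are then at least $1/(c\tau)$ good indices.

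Let $j$ be good. By (1.1), the preimages of $C_j$ under $H_{p+1}$ and $H'_{p+1}$ are intervals. Their left endpoints are at least $N^{-a_1}$ apart, and their lengths are at most $c\tau<N^{-a_1}$. They are therefore disjoint.

The preimage of $C_j^\circ$ under $H_{p+1}$ is an interval containing at least $N\tau/c-2$ strata $I_i$. For each such stratum, $H_{p+1}(I_i)\subset C_j^\circ$, while $H'_{p+1}(I_i)$ does not meet $C_j$. These two sets are at distance at least $2^{-k-2}\ge N^{-a_2/d}/c$.

Summing over the good $j$ yields at least $N/c$ such strata. Since $a_2/d<a'<1/2$ and $|b_{p+1}-b'_{p+1}|\le KN^{-1/2}$, they all satisfy (5.1) at time $p+1$ with exponent $a'$. ∎

### 5.3 Collapse of the ratio

**Proof of Theorem 1.2.** The map $a\mapsto(1+a)/(2d)$ is a contraction with fixed point $1/(2d-1)\le1/3$. Finitely many applications of Proposition 5.3 therefore show that any given $a\in(\frac1{2d-1},\frac12)$ is attained. Since $\alpha<\alpha_d$ and $\alpha_d\,(1+\frac2{2d-1})=1$, we can fix such an $a$ with $\alpha(1+2a)<1$.

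Put $f=h_p/\mu_p^N(h_p)$ and $f'=h'_p/\mu'^N_p(h'_p)$. These functions are $\mathcal F_{p-1}$-measurable, and
$$L'_p-L_p=\frac1N\sum_i\big[f'(\xi'^i_p)-f(\xi_p^i)\big].$$
By Lemmas 3.1 and 4.1, the random variable $\|f-f'\|$ has $L^2(\mathbb Q)$ norm at most $cN^{-1/2}$, which is $o(N^{-a})$. By Parseval's identity and (1.3),
$$\int_E\big(f(z+v)-f(z)\big)^2dz\ge c^{-1}\sum_{j\le d}\sin^2(\pi v_j)\ge c^{-1}|v|^2.$$
Apply Lemma 5.1 to the indices satisfying (5.1). We find that
$$\mathbb E[(L_p'-L_p)^2|\mathcal F_{p-1}]\ge N^{-1-2a}/c$$
on an event whose $\mathbb Q$-probability tends to one, uniformly in $p_0\le p<n$. By Markov's inequality, with probability tending to one, this bound holds for at least half of these times. Hence, with $\mathbb Q$-probability tending to one,
$$\Gamma_n:=\sum_{p<n}\mathbb E[(L_p'-L_p)^2|\mathcal F_{p-1}]\ge\frac n{cN^{1+2a}}=n^{1-\alpha(1+2a)+o(1)}.$$

On the other hand, $L_p$ and $L'_p$ have conditional mean one under $\mathbb P$ and are bounded by $K$. So
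$$\mathbb E_{\mathbb Q}\Big[\sqrt{L_p'/L_p}\,\Big|\,\mathcal F_{p-1}\Big]=1-\tfrac12\,\mathbb E\Big[\big(\sqrt{L'_p}-\sqrt{L_p}\big)^2\,\Big|\,\mathcal F_{p-1}\Big]\le\exp\Big(-\frac{\mathbb E[(L_p'-L_p)^2|\mathcal F_{p-1}]}{8K}\Big).$$
Conditioning successively gives $\mathbb E_{\mathbb Q}\exp\big(R_n/2+\Gamma_n/(8K)\big)\le1$. Therefore
$$R_n\le-\frac{\Gamma_n}{4K}+2\log n$$
with $\mathbb Q$-probability at least $1-1/n$. The theorem follows with any $\delta'\in(0,\,1-\alpha(1+2a))$. ∎
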